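\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{mthm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{mrem}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Fractional $p$-equations in epigraphs]{A short proof of monotonicity and uniqueness for fractional $p$-equations in epigraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study bounded solutions of
\[
(-\Delta)_p^su=f(u)\ \text{ and }\ u>0\ \text{ in }\Omega,\qquad u=0\ \text{ in }\R^n\setminus\Omega,
\]
where $\Omega$ is an epigraph, $0<s<1$, $p\geq2$, and $f$ is a continuous monostable nonlinearity.

We give a short, self-contained proof of the monotonicity and uniqueness theorem of Liu and Chen. It rests on two elementary devices: touching a function from below by a bump, and doubling the variables. It needs no H\"older estimates, eigenfunctions, boundary barriers or limits of translated solutions, and it dispenses with the interior ball condition.

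The original proof uses a growth condition on the graph which the original statement omits. We state this condition, and we show by an example that the theorem is false without it.
\end{abstract}
\maketitle

{\small\noindent{\bf Keywords:} Fractional $p$-Laplacian, epigraphs, maximum principles, sliding method, doubling of variables, monotonicity, uniqueness.

\noindent{\bf 2020 MSC} Primary: 35R11; Secondary: 35B50, 35B51, 35A02.}

\section{Introduction}

This paper concerns the problem
\begin{equation}\label{P}
\begin{cases}
(-\Delta)_p^su(x)=f(u(x)),&x\in\Omega,\\
u(x)>0,&x\in\Omega,\\
u(x)=0,&x\in\R^n\setminus\Omega,
\end{cases}
\end{equation}
in the epigraph $\Omega=\{(x',x_n)\mid x_n>\varphi(x')\}$ of a continuous function $\varphi:\R^{n-1}\to\R$. Here $0<s<1$, $p\geq2$, and
\[
(-\Delta)_p^su(x)=C_{n,s,p}\,P.V.\int_{\R^n}\frac{G(u(x)-u(x+z))}{|z|^{n+sp}}\,dz,\qquad G(t)=|t|^{p-2}t.
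\]
The integral exists if $u$ is $C^{1,1}$ near $x$ and belongs to
\[
\mathcal L_{sp}=\Big\{u\ \Big|\ \int_{\R^n}\frac{|u(x)|^{p-1}}{1+|x|^{n+sp}}\,dx<\infty\Big\}.
\]
The function $f$ is always continuous. For constants $0<t_0<t_1<\mu$ and $\delta_0>0$, we use the conditions
\begin{itemize}
\item[(a)] $f>0$ on $(0,\mu)$ and $f\leq0$ on $[\mu,\infty)$;
\item[(b)] $f(t)\geq\delta_0t$ on $[0,t_0]$;
\item[(c)] $f$ is nonincreasing on $(t_1,\mu)$.
\end{itemize}

For the Laplacian, with $f$ and $\varphi$ Lipschitz, Berestycki, Caffarelli and Nirenberg \cite{BCN} proved by the sliding method \cite{BN} that the bounded solution is unique and increasing in $x_n$. Dipierro, Soave and Valdinoci \cite{DSV} did the same for the fractional Laplacian. Liu and Chen \cite{LC} treated $p\geq2$ and continuous $f$, in epigraphs with a uniform two-sided ball condition, by estimating the singular integrals at approximate maximum points. Related arguments appear in \cite{CW,WC}. More general epigraphs are studied in \cite{BG,JW} for the Laplacian, and bistable nonlinearities in \cite{BGWW} for the fractional Laplacian.

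Our purpose is to give a simpler proof of the main theorem of \cite{LC}, which is Theorem \ref{T4} below. Theorems \ref{T1}--\ref{T5} are numbered like their counterparts there. The first is a maximum principle.

\begin{mthm}\label{T1}
Let $D\subset\R^n$ be an open set with
\begin{equation}\label{far}
c_0:=\limsup_{r\to\infty}r^{-n}\big|(B_{2r}\setminus B_r)\setminus D\big|>0.
\end{equation}
Let $u\in C^{1,1}_{loc}(D)\cap\mathcal L_{sp}$ be upper semicontinuous and bounded above in $\R^n$. If $(-\Delta)^s_pu+c(x)u\leq0$ in $D$ with $c(x)\geq0$, and $u\leq0$ outside $D$, then $u\leq0$ in $D$.
\end{mthm}

The number $c_0$ does not depend on the center of the balls, and \eqref{far} follows from the density condition in \cite[Theorem 1]{LC}. The next two theorems control the size of a solution. The proofs in \cite{LC} go through Theorem \ref{T1}, so we list its hypothesis explicitly.

\begin{mthm}\label{T2}
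Assume (a), and let $D=\Omega$ satisfy \eqref{far}. Let $u\in C(\R^n)\cap C^{1,1}_{loc}(\Omega)$ be bounded and satisfy the first two lines of \eqref{P}. If $u<\mu$ outside $\Omega$, then $u<\mu$ in $\Omega$.
\end{mthm}

\begin{mthm}\label{T3}
In the setting of Theorem \ref{T2}, assume also (b) and $u\geq0$ in $\R^n$. Then $u(x)\to\mu$ uniformly as $\operatorname{dist}(x,\R^n\setminus\Omega)\to\infty$.
\end{mthm}

The main theorem involves two conditions on the domain: for some $\Lambda,\kappa>0$,
\begin{align}
|\varphi(x')-\varphi(y')|&\leq\Lambda(1+|x'-y'|),&&x',y'\in\R^{n-1},\label{growth}\\
|B_r(\zeta)\setminus\Omega|&\geq\kappa r^n,&&\zeta\in\partial\Omega,\ 0<r\leq1.\label{near}
\end{align}

\begin{mthm}\label{T4}
Assume (a)--(c), \eqref{growth} and \eqref{near}, and let $u\in C^{1,1}_{loc}(\Omega)$ be a bounded solution of \eqref{P}. Then $u$ is strictly increasing in $x_n$ in $\Omega$, and it is the only such solution.
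\end{mthm}

\begin{mrem}
Condition \eqref{near} is weaker than the two-sided ball condition of \cite{LC}, since it follows from the exterior ball condition alone. Every Lipschitz epigraph satisfies both \eqref{growth} and \eqref{near}. We do not assume that $u$ is continuous at $\partial\Omega$.
\end{mrem}

\begin{mrem}
Condition \eqref{growth} is absent from the statement of \cite[Theorem 4]{LC}, but the proof there depends on it. Step 1 of that proof asserts that, for one large $\tau$, we have $u(x+\tau e_n)>t_1$ throughout a layer $\{0<x_n-\varphi(x')<h\}$. Since $u$ is uniformly continuous, this gives $r>0$ with $B_r(\zeta+\tau e_n)\subset\Omega$ for all $\zeta\in\partial\Omega$. Hence $|\varphi(x')-\varphi(y')|\leq\tau$ whenever $|x'-y'|<r$, and \eqref{growth} follows. So Theorem \ref{T4} covers every domain to which that proof applies. Theorem \ref{T6} shows that the statement without \eqref{growth} is false.
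\end{mrem}

The proof of Theorem \ref{T4} in \cite{LC} quotes the interior and boundary H\"older theory of $(-\Delta)^s_p$, its first eigenfunction, and a bound for $(-\Delta)^s_p(1-|x|^2)^s_+$. It starts the sliding by one argument and continues it by two others, passing to limits of translated solutions. Uniqueness then needs a further barrier. We replace all of this by two lemmas, both proved from the definition of the operator.

Lemma \ref{touch} touches a nonnegative function from below by a multiple of a bump. The one inequality so obtained gives Theorems \ref{T1}--\ref{T3}, uniform continuity, and a lower bound near the boundary. The device is known. Ros-Oton and Serra \cite{RS2} use it for a weak Harnack inequality, and Felmer and Quaas \cite{FQ} use a similar one for Liouville theorems. Deducing continuity from such an estimate is the method of Silvestre \cite{S}, which Lindgren \cite{Li} extended to $(-\Delta)^s_p$.

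Lemma \ref{double} compares two solutions near the supremum of their difference. Working at approximate maximum points, and gaining a positive term from the exterior of $\Omega$, are ideas of \cite{LC}. However, the perturbation estimate \cite[Lemma 6.2]{LC} has a constant that depends on the $C^{1,1}$ norm of the solution near the point, and this norm is not controlled along a sequence of points. We instead double the variables, as in the theory of viscosity solutions \cite{CIL,BI,IN}; the related sup-convolutions are applied to $(-\Delta)^s_p$ in \cite{BRS}. Only derivatives of the penalty then enter.

With these lemmas the sliding takes one step. For two solutions $u,v$, the quantity $\sup\,(u-v(\cdot+\tau e_n))$ is continuous in $\tau$ and tends to $0$ as $\tau\to\infty$. We show that it cannot take small positive values while $\tau$ stays away from $0$, so it vanishes. As in \cite{DSV}, this one comparison gives both monotonicity and uniqueness.

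The half space is an immediate consequence.

\begin{mthm}\label{T5}
Assume (a)--(c) and let $\Omega=\R^n_+$. Then a bounded solution $u\in C^{1,1}_{loc}(\Omega)$ of \eqref{P} is unique, depends only on $x_n$, and is strictly increasing for $x_n>0$.
\end{mthm}

Our last result explains the presence of \eqref{growth}. It is not used in the other proofs.

\begin{mthm}\label{T6}
Let $p=2$, $\frac12<s<1$ and $n\geq6$. There are a smooth epigraph $\Omega$ with the uniform two-sided ball condition, and a smooth $f$ satisfying (a)--(c), for which \eqref{P} has uncountably many solutions $u\in C(\R^n)\cap C^2(\Omega)$ with $u<\mu$.
\end{mthm}

For the Laplacian, Ji and Wang \cite{JW} found examples of nonuniqueness, answering a question of Berestycki and Graham \cite{BG}. Theorem \ref{T6} is a nonlocal counterpart, and it too is built from solutions in a slab by monotone iteration. We do not know whether monotonicity alone survives without \eqref{growth}.

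Section 2 contains the touching lemma and the proofs of Theorems \ref{T1} and \ref{T2}. Sections 3, 4 and 5 prove Theorems \ref{T3}, \ref{T4} and \ref{T5}. The example is in the Appendix.

We absorb $C_{n,s,p}$ into $f$ and $c(x)$, and write
\[
L=(-\Delta)^s_p,\qquad d\nu=|z|^{-n-sp}dz,\qquad d(x)=\operatorname{dist}(x,\R^n\setminus\Omega).
\]
The letters $c$ and $C$ denote positive constants that may change between occurrences.

\section{The proof of Theorem \ref{T1} and Theorem \ref{T2}}

Since $G'$ is even and nondecreasing in $|t|$, we have
\begin{equation}\label{G}
2^{2-p}(a-b)^{p-1}\leq G(a)-G(b)\leq(p-1)(|a|+|b|)^{p-2}(a-b),\qquad a\geq b.
\end{equation}
We record one consequence of each inequality. If $v\geq\psi$ in $\R^n$, $v(x)=\psi(x)$, and $Lv(x)$ and $L\psi(x)$ exist, then
\begin{equation}\label{contact}
L\psi(x)-Lv(x)\geq2^{2-p}\int_{\R^n}(v-\psi)^{p-1}(x+z)\,d\nu.
\end{equation}
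If $a(z)\geq\xi\cdot z-M|z|^2$ in $B_\rho$, with $|\xi|\leq M$ and $\rho\leq1$, then $G(a(z))\geq G(\xi\cdot z)-C_M|z|^p$ there. As $G(\xi\cdot z)$ is odd,
\begin{equation}\label{small}
P.V.\int_{B_\rho}G(a(z))\,d\nu\geq-C_M\rho^{p(1-s)}
\end{equation}
whenever the principal value exists. Used with both signs, this also shows that $L\Phi$ is continuous for $\Phi\in C_0^\infty(\R^n)$.

\begin{lem}[Touching from below]\label{touch}
Let $v\in\mathcal L_{sp}$ be nonnegative in $\R^n$, lower semicontinuous on $B=\overline{B_r(x^0)}$, and $C^{1,1}$ near each point of $B$ at which $v\leq v(x^0)$. Then there is $x\in B$ with $v(x)\leq v(x^0)$ and
\begin{equation}\label{key}
r^{sp}Lv(x)+c\int_{|z|>1}v(x^0+rz)^{p-1}\,d\nu\leq Cv(x)^{p-1},
\end{equation}
where $c$ and $C$ depend only on $n,s,p$.
\end{lem}

\begin{proof}
By scaling, take $x^0=0$ and $r=1$. Fix $\Phi\in C_0^\infty(\R^n)$ with $\{\Phi>0\}=B_1$ and $0\leq\Phi\leq\Phi(0)=1$. The function $L\Phi$ is continuous, and it is negative on $\partial B_1$. Hence $L\Phi\leq C\Phi^{p-1}$ on $B$.

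Let $t\in[0,v(0)]$ be the largest number with $t\Phi\leq v$. By compactness, equality holds at some $x\in B$. Then $v(x)\leq v(0)$ and
\[
L(t\Phi)(x)=t^{p-1}L\Phi(x)\leq Cv(x)^{p-1}.
\]
Now apply \eqref{contact} with $\psi=t\Phi$, noting that $\psi(y)=0$ and $|x-y|\leq2|y|$ for $|y|>1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Suppose $A=\sup u>0$. Put $v=A-u$ and take any $x^0$ with $u(x^0)>0$. A point at which $v\leq v(x^0)$ has $u>0$, so it lies in $D$, and $Lv=-Lu\geq0$ there. Also $v\geq A$ outside $D$. Thus \eqref{key} gives, for every $r>0$,
\[
A^{p-1}r^{-n}\big|(B_{2r}(x^0)\setminus B_r(x^0))\setminus D\big|\leq C(A-u(x^0))^{p-1}.
\]
Hence $c_0A^{p-1}\leq C(A-u(x^0))^{p-1}$. This is false when $u(x^0)$ is close to $A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
By (a), Theorem \ref{T1} applies to $u-\mu$ in $D=\{u>\mu\}\subset\Omega$. So $u\leq\mu$. If $u(x)=\mu$ at some $x\in\Omega$, then $Lu(x)>0\geq f(\mu)$, a contradiction.
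\end{proof}

\section{The proof of Theorem \ref{T3}}

Let $0<\eps<\mu$. By (a), (b) and $p\geq2$, there is $c_\eps>0$ with $f(t)\geq c_\eps t^{p-1}$ on $(0,\mu-\eps]$. Suppose that $x^0\in\Omega$ and $u(x^0)\leq\mu-\eps$. Lemma \ref{touch}, with $v=u$ and $r=d(x^0)/2$, gives $x\in\Omega$ with $0<u(x)\leq\mu-\eps$ and
\[
c_\eps r^{sp}u(x)^{p-1}\leq r^{sp}f(u(x))\leq Cu(x)^{p-1}.
\]
Thus $u>\mu-\eps$ wherever $d>2(C/c_\eps)^{1/(sp)}$. Since $u<\mu$ by Theorem \ref{T2}, the result follows.\qed

\section{The proof of Theorem \ref{T4}}

The only regularity we need is uniform continuity, and it also comes from Lemma \ref{touch}.

\begin{lem}\label{uc}
Under \eqref{near}, every bounded solution $u\in C^{1,1}_{loc}(\Omega)$ of \eqref{P} is uniformly continuous in $\R^n$.
\end{lem}

\begin{proof}
Let $\omega(\rho)=\sup_{|x-y|\leq\rho}|u(x)-u(y)|$, and suppose $\theta=\omega(0+)>0$. Given $\eps\in(0,\theta)$, fix $\rho\in(0,1)$ with $\omega(2\rho)<\theta+\eps$. There are points $x,y$ with $u(x)-u(y)>\theta-\eps$ and with $r=|x-y|<\rho/4$ as small as we like. Note that $x\in\Omega$. Set
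\[
v_1=(u(x)+2\eps-u)_+,\qquad v_2=(u-u(y)+2\eps)_+.
\]
By the choice of $\rho$, neither truncation is active in $B_\rho(x)$. Since $u$ and $f(u)$ are bounded, it follows that $|Lv_i|\leq C_\rho$ in $\Omega\cap B_{\rho/2}(x)$. Moreover,
\[
v_1(x)=v_2(y)=2\eps,\qquad v_1+v_2\geq\theta\ \text{ in }\R^n,\qquad v_1\geq\theta\ \text{ outside }\Omega.
\]

If $d(x)>2r$, choose $i$ so that $v_i\geq\theta/2$ on at least half of $B_{3r}(x)\setminus B_{2r}(x)$. Apply Lemma \ref{touch} to $v_1$ on $\overline{B_r(x)}$ or to $v_2$ on $\overline{B_r(y)}$, accordingly. If $d(x)\leq2r$, apply it to $v_1$ on $\overline{B_{d(x)/2}(x)}$, and use $|B_{2d(x)}(x)\setminus\Omega|\geq\kappa d(x)^n$. In both cases the closed ball lies in $\Omega$, and we obtain
\[
c\,\theta^{p-1}\leq C\eps^{p-1}+C_\rho r^{sp},
\]
where $c$ and $C$ depend only on $n,s,p,\kappa$. Letting $r\to0$ and then $\eps\to0$ gives a contradiction.
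\end{proof}

The next lemma is a version of \eqref{contact} for a supremum that need not be attained.

\begin{lem}[Approximate contact]\label{double}
Let $u,v$ be bounded and uniformly continuous in $\R^n$. Put $w=u-v$ and suppose $A=\sup w>0$. Assume that, in the open set $\{w>0\}$, both functions are $C^{1,1}_{loc}$ and satisfy $Lu=f(u)$, $Lv=f(v)$. Then there are points $x^k$ with $w(x^k)\to A$ and
\begin{equation}\label{gain}
f(u(x^k))-f(v(x^k))\geq2^{2-p}\int_{\R^n}\frac{(A-w(x^k+z))^{p-1}}{(1+|z|)^{n+sp}}\,dz-o(1).
\end{equation}
\end{lem}

\begin{proof}
For large $k$ and $\delta\in(0,1)$, let $(x,y)$ be a maximum point of
\[
u(x)-v(y)-k|x-y|^2-\delta\sqrt{1+|x|^2}.
\]
We consider only $\delta$ so small that the maximum exceeds $A-1/k$. Then $k|x-y|^2\leq C$. Set
\[
a(z)=u(x)-u(x+z),\qquad b(z)=v(y)-v(y+z).
\]
By uniform continuity, as $k\to\infty$,
\begin{equation}\label{close}
w(x)\to A,\qquad w(y)\to A,\qquad a(z)-b(z)=A-w(x+z)+o(1),
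\end{equation}
uniformly in $z$ and $\delta$. In particular the equations hold at $x$ and $y$, so
\begin{equation}\label{diff}
f(u(x))-f(v(y))=P.V.\int_{\R^n}\big(G(a)-G(b)\big)\,d\nu.
\end{equation}
Comparing $(x,y)$ with $(x+z,y)$, $(x,y+z)$ and $(x+z,y+z)$ gives
\[
a\geq\xi\cdot z-(k+1)|z|^2,\qquad-b\geq\eta\cdot z-k|z|^2,\qquad a-b\geq-\delta|z|,
\]
for vectors with $|\xi|,|\eta|\leq Ck$.

By the first two inequalities and \eqref{small}, we can fix $\rho<1/k$, independent of $\delta$, so that $B_\rho$ contributes at least $-1/k$ to \eqref{diff}. Since $a$ and $b$ are bounded, the third inequality and \eqref{G} give
\[
G(a)-G(b)\geq2^{2-p}(a-b)_+^{p-1}-C\min\{1,\delta|z|\}.
\]
Now fix $\delta$ so small that $C\int_{|z|>\rho}\min\{1,\delta|z|\}\,d\nu<1/k$. Then
\[
f(u(x))-f(v(y))\geq2^{2-p}\int_{|z|>1/k}\frac{(a-b)_+^{p-1}}{(1+|z|)^{n+sp}}\,dz-\frac2k.
\]
Take $x^k=x$. Since $f(v(y))=f(v(x))+o(1)$, \eqref{gain} follows from \eqref{close}.
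\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Let $u,v$ be bounded solutions, possibly equal. They are uniformly continuous by Lemma \ref{uc}. Write $h(x)=x_n-\varphi(x')$. By \eqref{growth}, the complement of $\Omega$ contains a cone, and $d\geq(h-\Lambda)/(1+\Lambda)$. So Theorems \ref{T2} and \ref{T3} give
\begin{equation}\label{top}
0\leq u,v<\mu,\qquad v(x)\to\mu\ \text{ uniformly as }h(x)\to\infty.
\end{equation}
For $\tau>0$, put
\[
v_\tau(x)=v(x+\tau e_n),\qquad w_\tau=u-v_\tau,\qquad A(\tau)=\sup_{\R^n}w_\tau\geq0.
\]
We have $\{w_\tau>0\}\subset\Omega$, and both $u$ and $v_\tau$ satisfy the equation in $\Omega$. Fix $\sigma>0$. We will show that $A(\sigma)=0$.

\medskip
\emph{Step 1.} There is $\gamma>0$ such that, for all $\tau\geq\sigma$ and $x\in\Omega$,
\begin{equation}\label{lower}
2^{2-p}\int_{\R^n}\frac{(A(\tau)-w_\tau(x+z))^{p-1}}{(1+|z|)^{n+sp}}\,dz\geq\frac{\gamma}{(1+h(x))^{n+sp}}.
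\end{equation}

By \eqref{growth}, the function $y'\mapsto\varphi(y')-2\Lambda|y'-x'|$ attains its maximum at a point $\zeta'$ with $|\zeta'-x'|\leq1$. Let $\zeta=(\zeta',\varphi(\zeta'))\in\partial\Omega$. Then
\[
|x-\zeta|\leq h(x)+2\Lambda+1,\qquad\varphi(y')\leq\varphi(\zeta')+2\Lambda|y'-\zeta'|\ \text{ for all }y'.
\]
Hence $\Omega$ contains the closed ball $B$ with center $\zeta+\tau e_n$ and radius $r=\sigma/(2+2\Lambda)$.

Choose $T>2r$ so that $v\geq\mu/2$ on $\{h\geq T\}$, and in particular on $B+Te_n$. Since $Lv=f(v)\geq0$ in $B$, Lemma \ref{touch} gives $v(\zeta+\tau e_n)\geq m$, with $m>0$ independent of $x$ and $\tau$. As $u(\zeta)=0$, this says $w_\tau(\zeta)\leq-m$. By uniform continuity, $w_\tau\leq-m/2$ on a ball of fixed radius about $\zeta$. Integrating over that ball gives \eqref{lower}.

\medskip
\emph{Step 2.} We have $A(\sigma)=0$.

Suppose not. The function $A$ is continuous, and $A(\tau)\to0$ as $\tau\to\infty$ by \eqref{top}. So for each $\eps\in(0,A(\sigma))$ there is $\tau>\sigma$ with $A(\tau)=\eps$. Lemma \ref{double} and \eqref{lower} give points $x^k\in\Omega$ with $w_\tau(x^k)\to\eps$ and
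\begin{equation}\label{main}
f(u(x^k))-f(v_\tau(x^k))\geq\frac{\gamma}{(1+h(x^k))^{n+sp}}-o(1).
\end{equation}
Since $v_\tau(x^k)\leq\mu-\eps+o(1)$, the heights $h(x^k)$ are bounded, by \eqref{top}. So the left side of \eqref{main} is positive for large $k$. As $v_\tau(x^k)<u(x^k)<\mu$, condition (c) then forces $v_\tau(x^k)\leq t_1$. Using \eqref{top} again, we get $h(x^k)\leq H$, where now $H$ does not depend on $\eps$. Hence \eqref{main} yields
\[
\frac{\gamma}{(1+H)^{n+sp}}\leq\max\big\{|f(t)-f(t')|\ \big|\ t,t'\in[0,\mu],\ |t-t'|\leq2\eps\big\}.
\]
For small $\eps$ this contradicts the continuity of $f$.

\medskip
\emph{Step 3.} We have shown that $u\leq v_\sigma$ for every $\sigma>0$. Letting $\sigma\to0$ gives $u\leq v$, and by symmetry $u=v$. In particular $u\leq u_\sigma$. If equality held at some $x\in\Omega$, then $Lu(x)=Lu_\sigma(x)$, and \eqref{contact} would give $u\equiv u_\sigma$. This is false on $\partial\Omega$. Thus $u<u_\sigma$ in $\Omega$.
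\end{proof}

\section{The proof of Theorem \ref{T5}}

The half space satisfies \eqref{growth} and \eqref{near}, so Theorem \ref{T4} gives uniqueness and strict monotonicity. Every horizontal translate of $u$ is a solution, and therefore equals $u$.\qed

\section{Appendix}

Here we prove Theorem \ref{T6}. Now $p=2$, so $L$ is linear. Let $S=\{|x_1|<1\}$ and
\[
q(x')=\cosh|x'|,\qquad\varphi=(x_1^2-1)q^2+q,\qquad\Omega=\{x_n>\varphi(x')\}.
\]
Far out along the $x_2$-axis, $\Omega$ is very close to the slab $S$. We choose $f$ so that the problem in $S$ has a segment of solutions, and show that each of them persists in $\Omega$.

We use three standard facts about the fractional Laplacian with $s>\frac12$. The interior estimates and the exterior ball barrier behind them are in \cite[Section 2]{RS1}.
\begin{itemize}
\item[(i)] There are $\lambda>0$ and a continuous function $\psi=\psi(x_1)$, smooth and positive in $S$, with $L\psi=\lambda\psi$ in $S$ and $0\leq\psi\leq(1-x_1^2)_+^s$. It is the first Dirichlet eigenfunction of $(-1,1)$.
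\item[(ii)] Bounds for $w$ in $\R^n$ and for $Lw$ in an open set give local $C^1$ bounds for $w$ in that set. Together with local Lipschitz bounds for $Lw$, they give local $C^{2,\alpha}$ bounds for some $\alpha>0$.
\item[(iii)] If $\Omega$ has the uniform exterior ball condition, and $\beta$ is bounded and locally Lipschitz in $\Omega$, then $(L+\lambda)w=\beta$ in $\Omega$ has a bounded solution $w\in C(\R^n)\cap C^2(\Omega)$ that vanishes outside $\Omega$. It is the limit of the solutions in bounded smooth domains exhausting $\Omega$, which satisfy $|w|\leq C\min\{1,d^s\}$.
\end{itemize}
Let $f$ be smooth and concave, with $f(t)=\lambda\min\{t,1-t\}$ for $t\notin(\frac14,\frac34)$. Then (a)--(c) hold with $\mu=1$. The function $F(t)=f(t)+\lambda t$ satisfies $0\leq F'\leq2\lambda$.

\begin{lem}
The set $\Omega$ satisfies the uniform two-sided ball condition.
\end{lem}

\begin{proof}
Let $W=(1+x_1^2)q^2$ and $r=|x'|$. Then $|D^2\varphi(y')|\leq CW(x')$ for $|y'-x'|\leq1$. Also $\nabla\varphi=2q^2V+\nabla q$, where $|\nabla q|\leq q$ and
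\[
V=x_1e_1+(x_1^2-1)\frac{\tanh r}{r}\,x',\qquad|V|^2\geq\frac14(1+x_1^2)^2\tanh^2r-\frac1{2r}.
\]
So $W\leq C(1+|\nabla\varphi|)$ for large $r$, and hence everywhere. For $h(x)=x_n-\varphi(x')$ and $\zeta\in\partial\Omega$, Taylor's formula now gives
\[
|h(x)-\nabla h(\zeta)\cdot(x-\zeta)|\leq C|\nabla h(\zeta)|\,|x-\zeta|^2,\qquad|x-\zeta|\leq1,
\]
with $C\geq1$ independent of $\zeta$. Thus $h$ is positive in one of the two open balls of radius $1/(2C)$ tangent to $\partial\Omega$ at $\zeta$, and negative in the other.
\end{proof}

\begin{lem}\label{barrier}
There is a positive $P\in C(\R^n)\cap C^2(S)\cap\mathcal L_{2s}$ such that
\[
LP\geq\lambda P\ \text{ in }S,\qquad P>1\ \text{ in }\Omega\setminus S,\qquad P\geq\psi\ \text{ in }S\setminus\Omega,
\]
and $P(te_2)\to0$ as $t\to\infty$.
\end{lem}

\begin{proof}
Write $\hat x=(x_2,\dots,x_n)$ and $g(x)=(1+|\hat x|^2)^{-1}$. Since $n\geq6$, we have $-\Delta g\geq2g^2$. So the mean of $g(x)-g(x+z)$ over a sphere $\{|\hat z|=t\}$, with $z_1$ fixed, is nonnegative, and it is at least $c\,g(x)^2$ for $1\leq t\leq2$. Therefore, for $x\in S$,
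\[
(L-\lambda)(\psi g)(x)=P.V.\int_{\R^n}\psi(x_1+z_1)\big(g(x)-g(x+z)\big)\,d\nu\geq c\,g(x)^2.
\]
The same holds with $g$ replaced by any translate. Fix $0\leq\eta\in C_0^\infty(B_1)$, $\eta\not\equiv0$. Then $|(L-\lambda)\eta|\leq C(1+|x|)^{-n-2s}\leq Cg^2$. Hence, for a large constant $N$ and every $y\in\R^n$, the function
\[
P_y(x)=N\psi(x_1)g(x-y)+\eta(x-y)
\]
satisfies $LP_y\geq\lambda P_y$ in $S$. Define
\[
P(x)=N'\int_{\R^n}P_y(x)m(y)\,dy,\qquad m(y)=\Big(\frac{1+|y_n|}{q(y')}\Big)^s.
\]
We have $P_y(x)\leq C(1+|x_n-y_n|^2)^{-1}$, and the same bound holds for the derivatives of order at most two on compact subsets of $S$. So $P\leq C(1+|x_n|)^s$, $P$ has the stated regularity, and $LP\geq\lambda P$ in $S$ by Fubini's theorem. Dominated convergence gives $P(te_2)\to0$.

Since $m(y)\geq c\,m(x)$ for $|x-y|\leq1$, we can fix $N'$ so that $P\geq m$. In $\Omega\setminus S$ we have $x_n>q$, so $m>1$. In $S\setminus\Omega$ we have $1-x_1^2\leq(q-x_n)/q^2\leq(1+|x_n|)/q$, so $\psi\leq m$.
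\end{proof}

\begin{proof}[Proof of Theorem \ref{T6}]
Fix $a\in(0,\frac14]$, so that $(L+\lambda)(a\psi)=F(a\psi)$ in $S$. Let $\mathcal K$ be the set of functions that vanish outside $\Omega$, are locally Lipschitz in $\Omega$, and satisfy
\[
0\leq u\leq1,\qquad|u-a\psi|\leq P\qquad\text{in }\R^n.
\]
By Lemma \ref{barrier}, $\mathcal K$ has the largest element $u^0=\chi_\Omega\min\{1,a\psi+P\}$. Note that $u^0=1$ near each point of $\Omega\setminus S$.

For $u\in\mathcal K$, let $\mathcal Tu$ be the solution in (iii) with $\beta=F(u)$. The complement of $\Omega$ contains $\{|x_1|\geq1,\ x_n\leq0\}$, so Theorem \ref{T1} applies in $\Omega$ with $c(x)=\lambda$. It shows that $\mathcal T$ is well defined and preserves order, and that $0\leq\mathcal Tu\leq1$. By Lemma \ref{barrier}, $|\mathcal Tu-a\psi|\leq P$ outside $\Omega\cap S$, while in $\Omega\cap S$,
\[
|(L+\lambda)(\mathcal Tu-a\psi)|=|F(u)-F(a\psi)|\leq2\lambda P\leq(L+\lambda)P.
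\]
Theorem \ref{T1}, applied to $\pm(\mathcal Tu-a\psi)-P$ in $\Omega\cap S$, gives $\mathcal Tu\in\mathcal K$.

Hence $\mathcal T^ku^0$ decreases to a function $u_a$ with $|u_a-a\psi|\leq P$. By (ii), $u_a\in C^2(\Omega)$ and $Lu_a=f(u_a)$ in $\Omega$. Since $0\leq u_a\leq\mathcal Tu^0$, the function $u_a$ is continuous in $\R^n$. Finally,
\[
u_a(te_2)\to a\psi(0)>0\qquad\text{as }t\to\infty.
\]
So the functions $u_a$ are distinct and nonzero. They are positive in $\Omega$ by \eqref{contact} and $f(0)=0$, and they are less than $1$ by Theorem \ref{T2}.
\end{proof}

\end{document}
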